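\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\let\e\epsilon
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathscr C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fC}{\mathfrak C}
\newcommand{\f}{\mathrm f}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rs}{{\R_{\mathrm{slow}}}}
\newcommand{\Rd}{{\R_{\mathrm{damp}}}}
\newcommand{\Rf}{{\R_{\mathrm{fcyc}}}}
\newcommand{\Vs}{{\V_{0\mathrm{slow}}}}
\newcommand{\Vf}{{\V_{0\mathrm{fcyc}}}}
\let\div\relax
\DeclareMathOperator{\div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
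\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the fast-reaction $\Gamma$-limit\\ of the flux rate functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a network of linear reactions with rates of order $1$ and of order $1/\e$, without detailed balance. Peletier and Renger studied the $\Gamma$-limit, as $\e\to0$, of the large-deviation rate functional for its concentrations and fluxes. We give a short, self-contained proof of this $\Gamma$-convergence, under their hypotheses and in their topology.

The argument is built on the stationary flux of the network. It gives recovery sequences by an explicit formula, so that no singularly perturbed differential equation has to be analysed. The $\Gamma$-convergence needs no a priori estimates, and equicoercivity is proved separately.

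The original statement needs one correction. It requires the limiting fluctuation of the fast fluxes to be divergence-free, and an example shows that this constraint has to be dropped. The formula for the limit functional and the effective dynamics are unchanged.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the fast-reaction limit theorem of Peletier and Renger~\cite{PR}. We begin with their setting. All references to~\cite{PR} are to the arXiv version.

\bigskip

Take a finite, strongly connected directed graph $(\V,\R)$, in which the edge $r$ runs from $r_-$ to $r_+$. Each edge is either \emph{slow}, with rate $\kappa^\e_r=\kappa_r$, or \emph{fast}, with rate $\kappa^\e_r=\kappa_r/\e$. Here $\kappa_r>0$ and $0<\e\le1$. For $B\in\RR^\R$ and $v\in\RR^\V$ put
\[
(\div B)_x:=\sum_{r_-=x}B_r-\sum_{r_+=x}B_r,\qquad (B\otimes v)_r:=B_rv_{r_-}.
\]
Two vectors in $\RR^\V$ are multiplied componentwise. The concentrations evolve on $[0,T]$ by $\dot\rho=-\div(\kappa^\e\otimes\rho)$. We write $\pi^\e>0$ for the stationary state of total mass one, and $q^\e$ for the \emph{stationary flux}:
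\begin{equation}\label{eq:q}
q^\e:=\kappa^\e\otimes\pi^\e,\qquad \div q^\e=0.
\end{equation}

\subsection{The flux large-deviations rate}

Let many independent particles start from $\pi^\e$ and jump with rates $\kappa^\e$. The large deviations of their concentration $\rho$ and flux $J$ are governed by the functional
\begin{equation}\label{eq:LD}
\sum_{x\in\V}s\big(\rho_x(0)\mid\pi^\e_x\big)+\sum_{r\in\R}\int_0^T s\big(J_r\mid\kappa^\e_r\rho_{r_-}\big)\,dt,
\qquad\text{subject to }\dot\rho=-\div J;
\end{equation}
see~\cite{PaR}. Here $s(j\mid b):=j\log(j/b)-j+b$ for $j,b>0$, $s(0\mid b):=b$ for $b\ge0$, and $s:=\infty$ in all other cases. The particles serve only as motivation. Our subject is the limit of~\eqref{eq:LD} as $\e\to0$.

\subsection{Network decomposition}

We make the two assumptions of~\cite{PR}. The first is that $\V=\V_0\cup\V_1$, where
\[
\pi^\e_x\to\pi_x>0\quad\text{for }x\in\V_0,\qquad\qquad \pi^\e_x/\e\to\tilde\pi_x>0\quad\text{for }x\in\V_1.
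\]
We put $\pi_x:=0$ on $\V_1$. The second is that no slow edge starts in $\V_1$. The edges then fall into three classes: the slow edges $\Rs$, the fast edges $\Rd$ that start in $\V_1$ (\emph{damped} edges), and the fast edges $\Rf$ that start in $\V_0$ (\emph{fast-cycle} edges). Only on the last class is $q^\e$ unbounded:
\[
a^\e_r:=\begin{cases}q^\e_r,&r\notin\Rf,\\ \e q^\e_r,&r\in\Rf,\end{cases}
\qquad\text{converges to}\qquad
a_r:=\begin{cases}\kappa_r\pi_{r_-}>0,&r\notin\Rd,\\ \kappa_r\tilde\pi_{r_-}>0,&r\in\Rd.\end{cases}
\]
For $B\in\RR^\R$, the vector $B_\f$ equals $B$ on $\Rf$ and zero elsewhere.

Let $\Vf$ be the set of sources of fast-cycle edges, and $\Vs:=\V_0\setminus\Vf$. We call the strongly connected components of $(\V,\Rf)$ \emph{cells}. Each node of $\Vs\cup\V_1$ is a cell by itself. The other cells form a partition $\fC$ of $\Vf$. For a cell $\fc$ we write $\pi^\e_\fc:=\sum_{x\in\fc}\pi^\e_x$ and $\pi_\fc:=\sum_{x\in\fc}\pi_x$.

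\subsection{The rescaled functional}

The rescaled variables $(u,j)$ are defined by $\rho=\pi^\e u$ and $J=\Phi^\e(u,j)$, where
\[
\Phi^\e(u,j)_r:=\begin{cases}j_r,&r\notin\Rf,\\ q^\e_ru_{r_-}+j_r/\sqrt\e,&r\in\Rf.\end{cases}
\]
Thus $j_\f$ is the fluctuation called $\tilde\jmath$ in~\cite{PR}. The averages $u_\fc$, $\fc\in\fC$, are carried along as extra components of $u$, and we set $u_{\{x\}}:=u_x$ for the other cells. The continuity equations become
\begin{equation}\label{eq:CE}
\pi^\e\dot u+\div\Phi^\e(u,j)=0,\qquad\qquad \pi^\e_\fc u_\fc=\sum_{x\in\fc}\pi^\e_xu_x .
\end{equation}
Define the cost densities
\begin{align*}
L^\e_r(j,b)&:=s(j\mid b), & L^0_r(j,b)&:=s(j\mid b), && r\notin\Rf,\\
L^\e_r(j,b)&:=s\Big(\frac b\e+\frac j{\sqrt\e}\Bigm|\frac b\e\Big), & L^0_r(j,b)&:=\frac{j^2}{2b}, && r\in\Rf,
\end{align*}
with $0/0:=0$ and $j^2/0:=\infty$ for $j\ne0$. Then~\eqref{eq:LD} takes the form
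\[
\F^\e(u,j):=\sum_{x\in\V}\pi^\e_x\,s\big(u_x(0)\mid1\big)+\sum_{r\in\R}\int_0^TL^\e_r\big(j_r,a^\e_ru_{r_-}\big)\,dt
\]
if $u\in W^{1,1}$, $j\in L^1$ and~\eqref{eq:CE} holds, and $\F^\e:=\infty$ otherwise. This is the functional $\tilde{\mathcal I}^\e_0+\tilde{\mathcal J}^\e$ of~\cite{PR}. Where it is finite, $u$ and $\Phi^\e(u,j)$ are non-negative.

\subsection{Main results: compactness and $\Gamma$-convergence}

A \emph{path} $y=(u,j)$ is an element of the product $\Theta$ of the following spaces on $[0,T]$.
\begin{center}
\begin{tabular}{l|l|l}
components & space & topology\\ \hline
$u_x$ for $x\in\Vs$, and $u_\fc$ for $\fc\in\fC$ & $C$ & uniform\\
$u_x$ for $x\in\Vf$ & $L^\infty$ & weak-$*$\\
$u_x$ for $x\in\V_1$, and $j_r$ for $r\in\Rd$ & finite measures $\M$ & narrow\\
$j_r$ for $r\in\Rs\cup\Rf$ & Orlicz space $L^\C$ & weak-$*$
\end{tabular}
\end{center}
Narrow convergence means convergence against all of $C([0,T])$. The space $L^\C$ is recalled in Section~\ref{ss:Orlicz}.

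\begin{theorem}[Equicoercivity]\label{th:compact}
If $\F^\e(y^\e)\le C$ along a sequence $\e\to0$, then a subsequence of $(y^\e)$ converges in $\Theta$.
\end{theorem}

In the limit a cell has mass $m_\fc:=\pi_\fc u_\fc$, which is zero if $\fc\subset\V_1$. The limiting continuity equations are
\begin{subequations}\label{eq:CE0}
\begin{align}
u_x&=u_\fc\quad\text{a.e.} &&\text{for }x\in\fc\in\fC,\label{eq:CE0a}\\
\dot m_\fc+\sum_{x\in\fc}(\div j)_x&=0&&\text{for every cell }\fc.\label{eq:CE0b}
\end{align}
\end{subequations}
Fast-cycle edges cancel from the sum, by Lemma~\ref{lem:network} below. Since damped fluxes may have atoms at $0$ and $T$, we stress that~\eqref{eq:CE0b} is meant on the closed interval:
\[
\big[\phi\,m_\fc\big]_0^T-\int_0^T\dot\phi\,m_\fc\,dt+\sum_{x\in\fc}\int_{[0,T]}\phi\,d(\div j)_x=0\qquad\text{for all }\phi\in C^1([0,T]).
\]
This is also how the equation is used in the proof of \cite[Lem.~4.7]{PR}. For measures $\nu$ and $\mu\ge0$ on $[0,T]$ set
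\[
\cL_r(\nu,\mu):=\int_{[0,T]}L^0_r\Big(\frac{d\nu}{d\mu},1\Big)\,d\mu\quad\text{if }\nu\ll\mu,\qquad \cL_r(\nu,\mu):=\infty\quad\text{otherwise}.
\]
When $\nu$ and $\mu$ are functions, this equals $\int_0^TL^0_r(\nu,\mu)\,dt$.

\begin{theorem}[$\Gamma$-convergence]\label{th:main}
As $\e\to0$, the functionals $\F^\e$ $\Gamma$-converge in $\Theta$ to
\[
\F^0(u,j):=\sum_{\text{cells }\fc\subset\V_0}\pi_\fc\,s\big(u_\fc(0)\mid1\big)+\sum_{r\in\R}\cL_r\big(j_r,a_ru_{r_-}\big),
\]
where $\F^0:=\infty$ unless $u\ge0$ and~\eqref{eq:CE0} holds.
\end{theorem}

So slow and damped edges keep their entropic cost, while a fast-cycle edge has the quadratic cost $\frac12\int_0^T j_r^2/(\kappa_r\pi_{r_-}u_{r_-})\,dt$.

\subsection{A correction to the limiting equations}

Theorem~\ref{th:compact} is \cite[Th.~1.1]{PR}. Theorem~\ref{th:main} is \cite[Th.~1.2]{PR} with one change: there the limit functional is also declared infinite unless $\div j_\f=0$. This condition is vacuous if no fast-cycle edge joins two distinct nodes. For every other network it makes the statement false.

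\begin{example}
Let $x$ be the source of such an edge. Take the time-independent density $u^\e:=1+\sqrt\e\,\one_{\{x\}}$ and the flux $J^\e:=q^\e$. By~\eqref{eq:q} the continuity equation holds. The initial cost tends to zero, and the remaining cost is
\[
T\sum_{r_-=x}q^\e_r\big(\sqrt\e-\log(1+\sqrt\e)\big)\le\frac T2\sum_{r_-=x}\e q^\e_r=O(1).
\]
All rescaled variables converge uniformly, and $j^\e_\f=-a^\e_\f\otimes\one_{\{x\}}$. The limit therefore has $(\div j_\f)_x<0$, although the costs are bounded.
\end{example}

The extra condition arises in \cite[Lem.~3.10]{PR}, where the continuity equation is multiplied by $\sqrt\e$. This leaves the term $\e^{-1/2}\div(a^\e_\f\otimes u^\e)$, which need not tend to zero. The two limit functionals agree at every path with $\div j_\f=0$. Since $j_\f=0$ is optimal for both, they also have the same zeros and the same infimum over fluxes. The effective dynamics and the limiting density functional of \cite[Sec.~6]{PR} are thus unaffected.

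\subsection{Related literature}

The only earlier proof that we know is the one in~\cite{PR}. Its recovery sequence prescribes the fluxes, routes mass to $\V_1$ along chosen chains of edges, and obtains the densities by solving a stiff system of differential equations. The solution is controlled by a strengthened equilibration lemma, based on a spectral bound and Gronwall's inequality \cite[Lems.~3.15, 4.9, B.1]{PR}. The limiting continuity equations are derived from a priori estimates, which rest on a quoted inequality between free energy, Fisher information and rate functional (the FIR inequality).

We simplify this in three ways. First, densities and fluxes of the recovery sequence are both written down in terms of two fixed matrices, so the differential equations and all that serves to control them disappear. Secondly, the limiting equations are obtained from conservation of mass, so that Theorem~\ref{th:main} needs neither the FIR inequality nor Theorem~\ref{th:compact}. Thirdly, one dual formula treats all three classes of edges, and one convex combination makes densities and fluxes positive together.

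Several ingredients are borrowed. From~\cite{PR} we keep the use of duality for the lower bound (see also~\cite{BP}), the plan of mollifying before recovering, and the use of the FIR inequality for compactness. That inequality is found in~\cite{HPST,KJZ}; we prove the case that we need. Mixing with the equilibrium to gain positivity is a standard device, used for example in~\cite{MS}. Correcting by the solution of a Poisson equation for the fast dynamics is classical in averaging theory~\cite{Kurtz}. Fast fluxes are reconstructed from a coarse-grained path in~\cite{Stephan,GS}.

Neighbouring results do not cover Theorem~\ref{th:main}. Mielke and Stephan~\cite{MS} and Mielke, Peletier and Stephan~\cite{MPS} prove convergence of gradient structures under detailed balance. Gao and Stephan~\cite{GS} treat the concentration functional of nonlinear networks whose fast part satisfies detailed balance. Kim and Landim~\cite{KL} expand the long-time measure-current functional of non-reversible chains, which does not involve time-dependent paths.

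\subsection{Overview}

Section~\ref{sec:prelim} collects standard convex analysis. Section~\ref{sec:network} contains the linear algebra of the network, the limiting equations, and the proof of Theorem~\ref{th:compact}. Theorem~\ref{th:main} is proved in Section~\ref{sec:Gamma}; a reader who wants only this result can skip Section~\ref{ss:compact}. Section~\ref{sec:spikes} deduces the theorem of~\cite{PR} on spikes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orlicz space}\label{ss:Orlicz}

Let $\C$ be the Legendre transform of $\C^*(\zeta):=e^\zeta+e^{-\zeta}-2$. The space $L^\C$ consists of the functions $j$ with $\int_0^T\C(j/M)\,dt<\infty$ for some $M>0$. A set on which this integral is bounded, for one fixed $M$, is bounded in norm. It is also uniformly integrable, because $\C$ is superlinear. The space $L^\C$ is the dual of the closure of $C([0,T])$ in $L^{\C^*}$, and this defines its weak-$*$ topology. For these facts see \cite[\S\S9, 10, 14]{KR}.

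Each of $L^\infty$, $\M$ and $L^\C$ is thus the dual of a separable Banach space in which $C([0,T])$ is dense. In each of them, bounded sequences have weak-$*$ convergent subsequences, and a sequence converges weak-$*$ exactly when it is bounded and converges narrowly.

\subsection{Dual formulations}

Put $H^\e_r(\zeta):=H^0_r(\zeta):=e^\zeta-1$ for $r\notin\Rf$, and
\[
H^\e_r(\zeta):=\frac{e^{\sqrt\e\zeta}-1-\sqrt\e\zeta}{\e},\qquad H^0_r(\zeta):=\frac{\zeta^2}2\qquad\text{for }r\in\Rf .
\]
Then $H^\e_r\to H^0_r$ locally uniformly. For $j\in\RR$, $b\ge0$ and $\e\ge0$, calculus gives
\begin{equation}\label{eq:dual}
s(j\mid b)=\sup_{\zeta\in\RR}\big[\zeta j-b(e^\zeta-1)\big],\qquad L^\e_r(j,b)=\sup_{\zeta\in\RR}\big[\zeta j-bH^\e_r(\zeta)\big].
\end{equation}
For $r\in\Rf$ and $\e>0$ the second formula follows from the first on replacing $\zeta$ by $\sqrt\e\zeta$. We also need the well-known integrated version.

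\begin{lemma}\label{lem:dual}
For $\nu,\mu\in\M$ with $\mu\ge0$,
\[
\cL_r(\nu,\mu)=\sup_{\zeta\in C([0,T])}\Big[\int\zeta\,d\nu-\int H^0_r(\zeta)\,d\mu\Big].
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from~\eqref{eq:dual}. For the converse we may use bounded Borel functions $\zeta$, since each is a $(\mu+|\nu|)$-a.e.\ limit of a bounded sequence of continuous ones. If $\mu(N)=0\ne\nu(N)$, then multiples of $\one_N$ make the supremum infinite. If $\nu=g\mu$, let $\zeta(t)$ maximise $\zeta g(t)-H^0_r(\zeta)$ over $[-n,n]$, and apply monotone convergence as $n\to\infty$.
\end{proof}

In particular, $\F^\e$ is convex for every $\e\ge0$.

\section{Network properties and compactness}\label{sec:network}

\subsection{Network properties}

The structure of the cells follows from $\div q^\e=0$. Define
\[
Av:=\div(a_\f\otimes v),\qquad Z:=\Big\{v\in\RR^\V:\ \sum_{x\in\fc}v_x=0\text{ for every cell }\fc\Big\}.
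\]

\begin{lemma}\label{lem:network}\quad
\begin{enumerate}[(i)]
\item Both ends of a fast-cycle edge lie in the same cell. Hence $\div B_\f\in Z$ for all $B\in\RR^\R$.
\item If $Av=0$, then $v$ is constant on each cell. The map $A:Z\to Z$ is invertible.
\item There is a linear map $G$ with $\div Gv=v$ whenever $\sum_xv_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\div q^\e=0$ by $\e$ and letting $\e\to0$ gives $\div a_\f=0$.

(i) For $r\in\Rf$, let $S$ consist of $r_+$ and all nodes that can be reached from it along $\Rf$. No fast-cycle edge leaves $S$. Summing $\div a_\f=0$ over $S$ shows that none enters $S$, so $r_-\in S$.

(ii) Since $\div a_\f=0$, we have $\sum_{r\in\Rf}a_r(v_{r_-}^2-v_{r_+}^2)=0$. Therefore
\[
\sum_xv_x(Av)_x=\sum_{r\in\Rf}a_rv_{r_-}(v_{r_-}-v_{r_+})=\frac12\sum_{r\in\Rf}a_r(v_{r_-}-v_{r_+})^2 .
\]
This proves the first claim, and shows that $A$ is injective on $Z$. By (i), $A$ maps $Z$ into itself.

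(iii) The graph is connected, so the kernel of the transpose of $\div$ consists of the constants. The range of $\div$ is their orthogonal complement.
\end{proof}

\subsection{The limiting continuity equations}

\begin{lemma}\label{lem:closed}
Let $(u^\e,j^\e)\to(u,j)$ in $\Theta$ along a sequence $\e\to0$, with $\F^\e(u^\e,j^\e)<\infty$. Then $u\ge0$ and~\eqref{eq:CE0} holds.
\end{lemma}

\begin{proof}
Non-negativity passes to the limit. We claim that $m^\e_\fc:=\pi^\e_\fc u^\e_\fc\to m_\fc$ uniformly for every cell. For $\fc\subset\V_0$ this is part of the convergence in $\Theta$. The total mass $M^\e$ does not depend on time, and
\[
0\le\sum_{x\in\V_1}\pi^\e_xu^\e_x=M^\e-\sum_{\fc\subset\V_0}m^\e_\fc .
\]
The time integral of this function tends to zero, because $\pi^\e_x\to0$ on $\V_1$ and $u^\e_x$ converges narrowly. Hence $M^\e$ converges, and so the function converges uniformly. Its limit is continuous, non-negative and of integral zero, so it vanishes. This proves the claim.

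For $\phi\in C^1([0,T])$, equation~\eqref{eq:CE} gives
\[
\big[\phi\,\pi^\e u^\e\big]_0^T-\int_0^T\dot\phi\,\pi^\e u^\e\,dt+\int_0^T\phi\,\div\Phi^\e(u^\e,j^\e)\,dt=0 .
\]
Sum this over a cell. By Lemma~\ref{lem:network}(i) we may then replace $\Phi^\e(u^\e,j^\e)$ by $j^\e$, and the limit is~\eqref{eq:CE0b}.

Now multiply the same identity by $\e$ instead. The first two terms vanish in the limit, and $\e\Phi^\e(u^\e,j^\e)\to a_\f\otimes u$ narrowly. Thus $Au=0$ a.e., so $u$ is constant on each $\fc\in\fC$ by Lemma~\ref{lem:network}(ii). The limit of the second equation in~\eqref{eq:CE} identifies the constant as $u_\fc$.
\end{proof}

In rescaled variables the stationary state $(\pi^\e,q^\e)$ is the constant path $y^\e_*:=(1,a^\e-a^\e_\f)$. It converges uniformly to $y_*:=(1,a-a_\f)$, which satisfies~\eqref{eq:CE0} by the lemma. Hence
\begin{equation}\label{eq:stat}
\F^\e(y^\e_*)=0,\qquad\F^0(y_*)=0 .
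\end{equation}

\subsection{Compactness of densities and fluxes}\label{ss:compact}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
By convexity and~\eqref{eq:stat}, and since $y^\e_*$ converges, we may replace $y^\e$ by $\frac12(y^\e+y^\e_*)$. So we assume $u^\e\ge\frac12$. We drop the index $\e$ from $u^\e$, $j^\e$ and $J^\e:=\Phi^\e(u^\e,j^\e)$.

\paragraph{Step 1: densities.}
The entropy $E(t):=\sum_x\pi^\e_xs(u_x(t)\mid1)$ is absolutely continuous. Put $\zeta_r:=\frac12\log(u_{r_+}/u_{r_-})$. By~\eqref{eq:CE} and~\eqref{eq:dual},
\[
\tfrac12\dot E=\sum_r\zeta_rJ_r\le\sum_rs\big(J_r\mid q^\e_ru_{r_-}\big)+\sum_rq^\e_r\big(\sqrt{u_{r_+}u_{r_-}}-u_{r_-}\big).
\]
By~\eqref{eq:q} we have $\sum_rq^\e_r(u_{r_+}-u_{r_-})=0$, so the last sum equals $-\frac12\sum_rq^\e_r(\sqrt{u_{r_+}}-\sqrt{u_{r_-}})^2$. Integration yields the FIR inequality
\[
E(t)+\sum_rq^\e_r\int_0^t\big(\sqrt{u_{r_+}}-\sqrt{u_{r_-}}\big)^2\le2C,\qquad 0\le t\le T.
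\]
With~\eqref{eq:dual}, the bound on $E$ gives $\zeta\pi^\e_xu_x\le2C+\pi^\e_xe^\zeta$ for all $\zeta\in\RR$. The choice $\zeta=1$ bounds $u_x$ uniformly for $x\in\V_0$. The choice $\zeta=-\log\pi^\e_x$ shows that
\[
\beta_\e:=\sum_{x\in\V_1}\|\pi^\e_xu_x\|_\infty\to0 .
\]
The $q^\e_r$ are bounded away from zero, so $\sqrt{u_{r_+}}-\sqrt{u_{r_-}}$ is bounded in $L^2$ for every edge. As the graph is connected and $\V_0\ne\emptyset$, every $u_x$ is bounded in $L^1$.

\paragraph{Step 2: fluxes.}
For $r\in\Rd$, formula~\eqref{eq:dual} with $\zeta=1$ gives
\[
0\le j_r\le L^\e_r(j_r,a^\e_ru_{r_-})+(e-1)a^\e_ru_{r_-},
\]
so $j_r$ is bounded in $L^1$. Every other edge starts in $\V_0$, so that $a^\e_ru_{r_-}\le M$ for some constant~$M$. The power series shows that $H^\e_r(\zeta)\le e^{|\zeta|}-1\le\C^*(\zeta)+1$. Hence, by~\eqref{eq:dual},
\[
L^\e_r(j_r,a^\e_ru_{r_-})\ge M\,\C(j_r/M)-M .
\]
These fluxes are therefore bounded in $L^\C$ and uniformly integrable.

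\paragraph{Step 3: equicontinuity.}
Only slow edges leave a cell $\fc\subset\V_0$, and $J\ge0$, so its mass satisfies $\dot m^\e_\fc\ge-\sum_{r\in\Rs}j_r$. For $\fc\subset\V_1$ we have $0\le m^\e_\fc\le\beta_\e$. By uniform integrability there is thus a modulus of continuity $\omega$, independent of $\e$, such that for all cells
\[
m^\e_\fc(t_1)-m^\e_\fc(t_0)\ge-\omega(t_1-t_0)-\beta_\e,\qquad t_0\le t_1 .
\]
These increments sum to zero over the cells, so each has absolute value at most $|\V|\,(\omega(t_1-t_0)+\beta_\e)$. Since $\beta_\e\to0$ and each $m^\e_\fc$ is uniformly continuous, the sequence $(m^\e_\fc)$ is equicontinuous.

The Arzel\`a--Ascoli theorem now applies to $u_\fc=m^\e_\fc/\pi^\e_\fc$ for $\fc\subset\V_0$. All other components are bounded in $L^\infty$, $\M$ or $L^\C$, and so have weak-$*$ convergent subsequences.
\end{proof}

\section{$\Gamma$-convergence}\label{sec:Gamma}

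As in~\cite{PR}, we use the sequential definition of $\Gamma$-convergence. Theorem~\ref{th:main} then consists of Propositions~\ref{prop:liminf} and~\ref{prop:limsup}.

\subsection{$\Gamma$-lower bound}

\begin{proposition}\label{prop:liminf}
If $y^\e\to y$ in $\Theta$, then $\liminf_{\e\to0}\F^\e(y^\e)\ge\F^0(y)$.
\end{proposition}

\begin{proof}
We may pass to a sequence along which $\F^\e(y^\e)$ is finite and converges to the lower limit. By Lemma~\ref{lem:closed}, $y=(u,j)$ satisfies $u\ge0$ and~\eqref{eq:CE0}. For the initial cost, drop the nodes of $\V_1$ and apply Jensen's inequality in each remaining cell:
\[
\sum_x\pi^\e_xs\big(u^\e_x(0)\mid1\big)\ge\sum_{\fc\subset\V_0}\pi^\e_\fc s\big(u^\e_\fc(0)\mid1\big)\longrightarrow\sum_{\fc\subset\V_0}\pi_\fc s\big(u_\fc(0)\mid1\big).
\]
For any edge $r$ and any $\zeta\in C([0,T])$, formula~\eqref{eq:dual} gives
\[
\int_0^TL^\e_r(j^\e_r,a^\e_ru^\e_{r_-})\,dt\ge\int_0^T\big[\zeta j^\e_r-a^\e_rH^\e_r(\zeta)u^\e_{r_-}\big]\,dt\longrightarrow\int\zeta\,dj_r-a_r\int H^0_r(\zeta)\,du_{r_-},
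\]
because $j^\e_r$ and $u^\e_{r_-}\ge0$ converge narrowly and $H^\e_r(\zeta)$ converges uniformly. By Lemma~\ref{lem:dual}, the supremum of the right-hand side over $\zeta$ is $\cL_r(j_r,a_ru_{r_-})$.
\end{proof}

\subsection{$\Gamma$-recovery sequence}

Call a path \emph{regular} if it is smooth on $[0,T]$, satisfies~\eqref{eq:CE0}, and has $u_x>0$ for all $x$ and $j_r>0$ for all $r\notin\Rf$.

\begin{proposition}\label{prop:limsup}
For each $y\in\Theta$ there are paths $y^\e\to y$ in $\Theta$ with $\F^\e(y^\e)\to\F^0(y)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:liminf} it suffices to achieve $\limsup\F^\e(y^\e)\le\F^0(y)$, so we may assume $\F^0(y)<\infty$. Lemma~\ref{lem:smooth} below gives regular paths $y_n\to y$ with $\limsup\F^0(y_n)\le\F^0(y)$. Lemma~\ref{lem:recovery} gives paths $y^\e_n$ and numbers $\e_n\downarrow0$ such that
\[
\|y^\e_n-y_n\|_\infty+|\F^\e(y^\e_n)-\F^0(y_n)|\le1/n\qquad\text{for }\e\le\e_n .
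\]
Take $y^\e:=y^\e_n$ for $\e_{n+1}<\e\le\e_n$.
\end{proof}

\begin{lemma}[Approximation by regular paths]\label{lem:smooth}
If $\F^0(y)<\infty$, then there are regular paths $y_\eta$ with $y_\eta\to y$ in $\Theta$ and $\limsup\F^0(y_\eta)\le\F^0(y)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:CE0a} we may take $u_x$ continuous for all $x\in\V_0$. Extend these functions and the $u_\fc$, $\fc\in\fC$, to $\RR$ by their endpoint values, and extend all other components by zero. Then~\eqref{eq:CE0} holds on $\RR$ in the sense of distributions. Let $\theta$ be a smooth probability density supported in $[-\eta,\eta]$, where $0<\eta<1$. With $\lambda:=1+2\eta/T$, define $\hat y=(\hat u,\hat\jmath)$ and $y_\eta$ on $[0,T]$ by
\[
\hat u(t):=(u*\theta)(\lambda t-\eta),\qquad\hat\jmath(t):=\lambda\,(j*\theta)(\lambda t-\eta),\qquad y_\eta:=(1-\eta)\hat y+\eta y_* .
\]
The path $\hat y$ is smooth and satisfies~\eqref{eq:CE0}, with $\hat u\ge0$ and $\hat\jmath_r\ge0$ for $r\notin\Rf$. Hence $y_\eta$ is regular.

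On $\V_0$ we have $\hat u\to u$ uniformly and $\hat u(0)=u(0)$. The map $t\mapsto\lambda t-\eta$ sends $[0,T]$ onto $[-\eta,T+\eta]$, so no mass is lost at the endpoints, and the other components converge narrowly. By Jensen's inequality they stay bounded in $\M$ or $L^\C$ respectively. Thus $\hat y\to y$ and $y_\eta\to y$ in $\Theta$.

To estimate the cost, fix $r$ and write $\mu:=a_ru_{r_-}$ and $j_r=g\mu$ on $\RR$. By~\eqref{eq:dual}, $L^0_r$ is a supremum of linear functions, so
\[
L^0_r(j_r*\theta,\mu*\theta)\le\big(L^0_r(g,1)\,\mu\big)*\theta .
\]
The measure $L^0_r(g,1)\mu$ has mass $\cL_r(j_r,a_ru_{r_-})$ on $[0,T]$ and a bounded density elsewhere. Both forms of $L^0_r$ satisfy $L^0_r(\lambda j,b)\le\lambda^2L^0_r(j,b)+|j|\lambda\log\lambda$ for $\lambda\ge1$. Therefore
\[
\int_0^TL^0_r(\hat\jmath_r,a_r\hat u_{r_-})\,dt\le\lambda\,\cL_r(j_r,a_ru_{r_-})+O(\eta)+\|j_r\|_{\M}\log\lambda .
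\]
So $\F^0(\hat y)\le\F^0(y)+O(\eta)$. Finally, $\F^0(y_\eta)\le\F^0(\hat y)$ by convexity and~\eqref{eq:stat}.
\end{proof}

A regular path need not satisfy~\eqref{eq:CE}. We remove the main error by a change of order $\sqrt\e$ in the densities, then restore the total mass with a multiple of the stationary state, and absorb what is left in a small flux.

\begin{lemma}[Recovery sequence for regular paths]\label{lem:recovery}
If $y=(u,j)$ is regular, then there are paths $y^\e\to y$, uniformly on $[0,T]$, with $\F^\e(y^\e)\to\F^0(y)$.
\end{lemma}

\begin{proof}
Consider the defect
\[
d^\e:=\pi\dot u+\div\Phi^\e(u,j).
\]
It takes values in $Z$, by~\eqref{eq:CE0} and Lemma~\ref{lem:network}(i). The only term of order $1/\e$ in $\Phi^\e(u,j)$ is $q^\e_\f\otimes u$. Since $u$ is constant on cells and $\div q^\e=0$,
\[
\div(q^\e_\f\otimes u)=u\,\div q^\e_\f=-u\,\div(q^\e-q^\e_\f),
\]
and $q^\e-q^\e_\f$ is bounded. Hence $d^\e=O(\e^{-1/2})$ in $C^1([0,T])$. With $A^{-1}:Z\to Z$ and $G$ from Lemma~\ref{lem:network}, define
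\begin{align*}
v^\e&:=-\e A^{-1}d^\e, & \gamma^\e&:=\sum_x\big[\pi_xu_x-\pi^\e_x(u_x+v^\e_x)\big],\\
u^\e&:=u+v^\e+\gamma^\e\one_\V, & w^\e&:=G\big(\pi\dot u-\pi^\e\dot u^\e\big).
\end{align*}
The choice of $\gamma^\e$ makes $\sum_x\pi^\e_xu^\e_x=\sum_x\pi_xu_x$, so $G$ is applied to a vector with sum zero. We have $v^\e=O(\sqrt\e)$ in $C^1$. Consequently $\gamma^\e\to0$ and $u^\e\to u$ in $C^1$, and $w^\e\to0$ uniformly. Take the flux
\[
J^\e:=\Phi^\e(u,j)+\e^{-1}a_\f\otimes v^\e+\gamma^\e q^\e+w^\e .
\]
Term by term,
\[
\div J^\e=(d^\e-\pi\dot u)-d^\e+0+(\pi\dot u-\pi^\e\dot u^\e)=-\pi^\e\dot u^\e .
\]
So~\eqref{eq:CE} holds for $y^\e:=(u^\e,j^\e)$, where $u^\e_\fc$ is the average in~\eqref{eq:CE} and $j^\e$ is determined by $\Phi^\e(u^\e,j^\e)=J^\e$. Explicitly,
\[
j^\e_r-j_r=\begin{cases}\gamma^\e a^\e_r+w^\e_r,&r\notin\Rf,\\[1mm] (a_r-a^\e_r)\,v^\e_{r_-}/\sqrt\e+\sqrt\e\,w^\e_r,&r\in\Rf .\end{cases}
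\]
Thus $y^\e\to y$ uniformly, and in particular the initial costs converge.

For $r\notin\Rf$ the cost of the edge converges because $s$ is continuous on $(0,\infty)^2$. For $r\in\Rf$ it converges because, by Taylor's formula,
\[
L^\e_r(j,b)=\frac b\e\,s\Big(1+\frac{\sqrt\e\,j}b\Bigm|1\Big)=\frac{j^2}{2b}+O(\sqrt\e)
\]
locally uniformly in $(j,b)\in\RR\times(0,\infty)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
The definition of $\Gamma$-convergence by neighbourhoods gives the same limit. Its upper bound follows at once from Proposition~\ref{prop:limsup}. If its lower bound failed at $y$, there would be $\alpha<\F^0(y)$, $\e_n\to0$ and paths $y_n$ with $\F^{\e_n}(y_n)\le\alpha$ whose first $n$ moments in time are within $1/n$ of those of $y$. By Theorem~\ref{th:compact} a subsequence converges, necessarily to $y$. This contradicts Proposition~\ref{prop:liminf}.
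\end{remark}

\section{Spikes and damped cycles}\label{sec:spikes}

The description of singular damped fluxes in \cite[Th.~1.3]{PR} can be read off from the limit functional. By Theorem~\ref{th:main}, the limits of sequences of bounded cost are exactly the paths with $\F^0<\infty$.

\begin{corollary}
Let $r\in\Rd$.
\begin{enumerate}[(i)]
\item If $r$ lies on no cycle of damped edges, then $j_r\in L^\C$ whenever $\F^0(u,j)<\infty$.
\item Otherwise there is a path with $\F^0(u,j)<\infty$ for which $j_r$ has an atom.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $S\subset\V_1$ consist of $r_-$ and all nodes from which $r_-$ can be reached along damped edges. The edge $r$ leaves $S$, and only slow edges enter $S$. Slow and damped fluxes are non-negative, so summing~\eqref{eq:CE0b} over $S$ gives $0\le j_r\le\sum_{r'\in\Rs}j_{r'}\in L^\C$.

(ii) Take a simple damped cycle through $r$. Starting from $y_*$, add $\delta_{T/2}$ to $j_{r'}$ and to $u_{r'_-}$ for each of its edges $r'$. This preserves~\eqref{eq:CE0}, and the cost is finite.
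\end{proof}

\end{document}
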